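# On the zero-temperature limit of Langevin dynamics for real-analytic potentials, with two applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** At low temperature, the Langevin diffusion of a potential $U\ge0$ moves along the zero set of $U$. Classical results identify this motion when the zero set is a manifold with invertible normal Hessian. For a general real-analytic $U$, Larsson recently proposed a limiting diffusion, built from the limit of the Gibbs measures, and left convergence open. We describe the limit points of the stationary dynamics for every real-analytic potential on a compact convex domain. Each is the projection of a Markov process with finitely many hidden states above each minimizer. Conversely, every reversible regime-switching Langevin diffusion on a cube with positive analytic data is the limit for some analytic $U=\|F\|^2$. The proposed limit is thus wrong in general, and we refute it for an explicit polynomial and a fixed starting point. We prove that it is correct for conical singularities. We apply these results to maximum entropy sampling and to linear neural networks.

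## 1 Introduction

Gibbs measures $\pi_\varepsilon(dx)\propto\Psi(x)\exp[-U(x)/\varepsilon]\,dx$ with small $\varepsilon$ appear in Bayesian inference, non-convex optimization and constrained sampling. Hwang [11] identified their limit $\pi_0$ when the minimizers form non-degenerate manifolds. De Bortoli and Desolneux [8] obtained Wasserstein rates for $U=\|F\|^k$ under a Jacobian condition, and Bras [5] studied isolated degenerate minima. For real-analytic $U$, resolution of singularities shows that $\pi_0$ always exists [1, 14, 20].

In applications, including those of [8], these measures are reached through discretizations of the Langevin diffusion
$$dX^\varepsilon_t=-\varepsilon^{-1}\nabla U(X^\varepsilon_t)\,dt+\nabla\log\Psi(X^\varepsilon_t)\,dt+\sqrt2\,dB_t. \tag{1}$$
One therefore wants the limit of the process, and not only of its invariant measure. On a non-degenerate manifold of minimizers this limit follows from Katzenberger's theorem [12], which underlies the analysis of stochastic gradient descent at zero loss in [15]. The minimizers of a neural network, however, usually form a singular set.

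The closest work is that of Larsson [14]. For any real-analytic $U$, he proves that the Dirichlet form of (1) converges on a class of fixed test functions, and that the limit defines a diffusion on each stratum of the zero set. Where $\pi_0$ has density $\rho$ on a manifold, this candidate is Brownian motion with drift $\nabla\log\rho$. He leaves open whether (1) converges to it. Transitions between distinct singular wells, which take exponentially long, are studied in [19].

We show that fixed test functions miss part of the dynamics. Near a minimizer, the set $\{U\le\varepsilon\}$ can have several lobes joined by thin channels. All the lobes collapse onto the same point, so $\pi_0$ records only their total mass. Yet passing from one lobe to another may take a time of order one or longer, and each lobe produces its own drift.

The paper makes three contributions.

(i) For every real-analytic potential, finitely many hidden states suffice. Every limit point of the stationary process becomes Markov once a finite label is added, and the drift for each label is explicit (Theorem 1).

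(ii) The number of hidden states, their densities and their exchange rates can be prescribed freely (Theorem 2). The question of [14] has a negative answer, already for a polynomial whose zero set is a line (Theorem 3).

(iii) Quasi-homogeneous singularities have no hidden states. For conical singularities the stationary process converges to the candidate, including through the singular points (Theorem 4). The first statement covers linear networks of any depth, and the second covers matrix factorization.

Our variational framework is that of Mosco [16] and Kuwae and Shioya [13]. Peletier, Savaré and Veneroni [17] derived a switching diffusion from an energy barrier, by accelerating one coordinate exponentially. In our examples the noise is isotropic and there is no energy barrier.

Section 2 states the limit theorems and Section 3 gives the applications. The proofs are in Section 4.

## Notation

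We write $|\cdot|$ for Euclidean norms, $\mathcal H^r$ for Hausdorff measure, and $L=\log(1/\varepsilon)$. Constants $c,C>0$ do not depend on $\varepsilon$, and $f\asymp g$ means $cg\le f\le Cg$. Monomials are written $y^\alpha=\prod_j y_j^{\alpha_j}$. A quadratic form and its bilinear form share the same symbol. Closed forms need not be densely defined, and their semigroups are extended by zero on the orthogonal complement of the domain.

## 2 Limit theorems

**H1.** The set $\mathsf D\subset\mathbb R^d$ is compact and convex, has non-empty interior, and is defined by finitely many polynomial inequalities. The function $U$ is real-analytic near $\mathsf D$, non-negative on $\mathsf D$ and not identically zero on $\mathsf D$. The set $\mathsf Z=\mathsf D\cap U^{-1}(0)$ is non-empty. The function $\Psi$ is smooth and positive.

Let $\pi_\varepsilon$ be the Gibbs measure on $\mathsf D$. Let $X^\varepsilon$ be the stationary solution of (1), normally reflected at $\partial\mathsf D$. Its Dirichlet form is $\mathcal E_\varepsilon(u)=\int|\nabla u|^2d\pi_\varepsilon$ on $H^1(\mathsf D)$.

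A *system of sheets* consists of analytic submanifolds $S_1,\dots,S_N\subset\mathsf Z$, any two of which are equal or disjoint, and of smooth positive functions $\rho_i$ on $S_i$. The dimensions may differ and may be zero. On $\hat S=\bigcup_iS_i\times\{i\}$ we define
$$\hat\pi=\sum_{i=1}^N\big(\rho_i\,\mathcal H^{\dim S_i}|_{S_i}\big)\otimes\delta_i,\qquad \mathcal G(u)=\int|\nabla_Su|^2\,d\hat\pi ,$$
where $\nabla_S$ is the gradient along each sheet. A function on $\mathsf D$ is viewed as a function on $\hat S$ that does not depend on the label $i$.

**Theorem 1.** *Assume H1. There exist a system of sheets and a Borel map $\iota:\mathsf D\to\{1,\dots,N\}$, independent of $\varepsilon$, with the following properties.*

*(a) The image of $\pi_\varepsilon$ under $x\mapsto(x,\iota(x))$ converges weakly to $\hat\pi$. The laws of $X^\varepsilon$ are tight in $C(\mathbb R_+,\mathsf D)$.*

*(b) Every sequence $\varepsilon_n\to0$ has a subsequence along which the finite-dimensional distributions of $(X^\varepsilon,\iota(X^\varepsilon))$ converge to those of a stationary $\hat\pi$-reversible Markov process $(X,I)$. Its semigroup $(\hat P_t)_{t>0}$ is that of a closed form $(\hat{\mathcal E},\mathcal F)$ on $L^2(\hat\pi)$.*

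*(c) We have $C^1(\mathsf D)\subset\mathcal F\subset H^1_{\rm loc}(\hat S)$ and $\hat{\mathcal E}=\mathcal G+\mathcal K$ with $\mathcal K\ge0$. For $\varphi\in C^1(\mathsf D)$ and bounded $u,v\in\mathcal F$, we have $\varphi u\in\mathcal F$ and*
$$\mathcal K(\varphi u,v)=\mathcal K(u,\varphi v),\qquad\mathcal K(\varphi,v)=0. \tag{2}$$

*(d) Let $\varphi\in C^2(\mathsf D)$ be such that $\nabla_S\varphi$ has compact support in each $S_i$. Then*
$$\hat P_t\varphi-\varphi=\int_0^t\hat P_r\mathcal L\varphi\,dr,\qquad \mathcal L\varphi(\cdot,i)=\Delta_{S_i}\varphi+\langle\nabla_S\log\rho_i,\nabla_S\varphi\rangle. \tag{3}$$

The proof is in Section 4.2. The sheets come from a resolution of singularities. In logarithmic resolved coordinates the Gibbs measure is asymptotically log-concave in the collapsing directions, which forces fast mixing within each lobe.

We comment on the statement.

(a) Identity (2) says that $\mathcal K$ involves no derivative in the position, so it only describes exchanges between sheets. Suppose for instance that $e_1,\dots,e_r\in\mathcal F$ are the indicators of a partition of $\hat S$. By the Markov property, $\varphi\mapsto-\mathcal K(\varphi e_i,e_j)$ is a positive measure $c_{ij}$ for $i\ne j$, and (2) gives
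$$\mathcal K\Big(\sum_i\varphi_ie_i\Big)=\sum_{i<j}\int(\varphi_i-\varphi_j)^2dc_{ij}.$$
Sheets that $\mathcal F$ does not separate are exchanged instantaneously.

(b) The first marginal of $\hat\pi$ is $\pi_0$. By part (c) of the theorem, the form $\varphi\mapsto\int|\nabla_S\varphi|^2d\pi_0$ on $C^1(\mathsf D)$ is closable. We denote its closure by $(\mathcal E_0,\mathcal F_0)$ and its stationary process by $X^0$. This is the reflected version of the candidate of [14], where test functions have tangent gradients instead of projected ones. On a manifold $S$, its generator is
$$\mathcal L_0=\Delta_S+\langle\nabla_S\log\rho,\nabla_S\rangle,\qquad\rho=\sum_{i:\,S_i=S}\rho_i .$$

(c) The proof also covers initial laws proportional to $\phi(x,\iota(x))\,\pi_\varepsilon(dx)$, with $\phi\ge0$ continuous and $\int\phi\,d\hat\pi>0$. If $\mathsf Z$ lies in the interior of $\mathsf D$, tightness shows that the reflection plays no role on bounded time intervals.

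The next result shows that the hidden states cannot be removed.

**Theorem 2.** *Let $S\subset\mathbb R^\ell$ be a closed cube and let $\mathsf E$ be the edge set of a graph on $\{1,\dots,N\}$, with $N\geq2$. Let $(\rho_i)_{i\le N}$ and $(c_e)_{e\in\mathsf E}$ be positive analytic functions near $S$, with $\sum_i\int_S\rho_i=1$. Take $\Psi=1$. There exist $d$ and an analytic map $F$ near $\mathsf D=S\times[-1,1]^{d-\ell}$ such that the following holds for $U=|F|^2$.*

*The zero set is $S\times\{0\}$, and $U$ has no other critical point in $\mathsf D$. As $\varepsilon\to0$, $X^\varepsilon$ converges in law to $(X,0)$, where $(X,I)$ is the stationary switching diffusion with form*
$$\mathcal E^\star(u)=\sum_i\int_S|\nabla u_i|^2\rho_i\,ds+\sum_{e=\{i,j\}\in\mathsf E}\int_S(u_i-u_j)^2c_e\,ds,\qquad u\in H^1(S)^N .$$
*The process $X$ is not Markov unless all the ratios $\rho_i/\rho_j$ are constant.*

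The proof is in Section 4.3. In [14] the process is not reflected and starts from a fixed minimizer. The following instance of our construction treats that setting.

**Theorem 3.** *For $(s,w,y)\in\mathbb R\times\mathbb R^{20}\times\mathbb R^3$, put $A_\pm=\big|y\mp|w|^2e_1\big|^2$, with $e_1=(1,0,0)$, and*
$$U=|w|^{36}+|y|^{36}+A_+^2A_-^2\big(A_++(1+s^2)A_-\big).$$
*Let $\rho_+(s)=(1+s^2)^{-3/4}$ and $\rho_-=1$. Fix $s_0\in\mathbb R$, and let $\mathbb Q[\rho]$ be the law of the diffusion on the $s$-axis with generator $\partial_s^2+(\log\rho)'\partial_s$, started at $s_0$.*

*Consider (1) on $\mathbb R^{24}$ with $\Psi=1$, started at $(s_0,0,0)$. Its laws are tight as $\varepsilon\to0$, and every limit point equals $p\,\mathbb Q[\rho_+]+(1-p)\,\mathbb Q[\rho_-]$ for some $p\in[0,1]$. No such mixture agrees with the candidate $\mathbb Q[\rho_++\rho_-]$, even up to the exit time of an open interval around $s_0$.*

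The proof is in Section 4.4. We now give a condition that excludes hidden states.

**H2.** There is a function $\mathrm{dep}:\mathsf Z\to\mathbb N$ such that every $z\in\mathsf Z$ is the origin of smooth coordinates $(s,v,y)\in\mathbb R^\ell\times\mathbb R^p\times\mathbb R^q$ in which:

(a) $\mathsf D=\{y_j\ge0\text{ for }j\le q'\}$ for some $0\le q'\le q$.

(b) $U\asymp|v|^2+P(y)$ on $\mathsf D$. Here $P\ge0$ is a polynomial, and there are positive $\omega_j,\beta$ with $P(r^{\omega_1}y_1,\dots,r^{\omega_q}y_q)=r^\beta P(y)$ for all $r>0$.

(c) $\mathrm{dep}(z')<\mathrm{dep}(z)$ for every $z'\in\mathsf Z$ in the chart with $y(z')\neq0$.

All these data may depend on $z$. We call $U$ *conical* if in each chart the weights $\omega_j$ can be taken equal.

**Theorem 4.** *Assume H1 and H2.*

*(a) Every limit point of $X^\varepsilon$ is a continuous $\pi_0$-reversible Markov process on $\mathsf Z$, and (3) holds with $\mathcal L_0$ in place of $\mathcal L$.*

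*(b) If $U$ is conical, then $X^\varepsilon$ converges in law to $X^0$ in $C(\mathbb R_+,\mathsf D)$ as $\varepsilon\to0$.*

The proof is in Section 4.5.

Two questions remain open. We do not know whether the subsequence in Theorem 1 is needed; only $(\mathcal K,\mathcal F)$ can depend on it. Also, apart from Theorem 3, our results concern processes started at or near equilibrium. They do not describe the passage from one stratum of [14] to a deeper one.

## 3 Applications

### 3.1 Maximum entropy distributions

In [8], distributions on a constraint set $F^{-1}(0)$ are sampled by running (1) with $U=|F|^2$, assuming that the Jacobian of $F$ is non-degenerate on this set. For a scalar constraint this fails at every critical level. Theorem 4 covers generic critical levels.

**Proposition 5.** *Let $F:\mathbb R^d\to\mathbb R$ be analytic. Assume that $F^{-1}(0)$ is non-empty, lies in the interior of a closed ball $\mathsf D$, and contains no degenerate critical point. Then, for $U=F^2$, $X^\varepsilon$ converges in law to $X^0$.*

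*Proof.* At a regular zero, take $v=F$, $q=0$ and depth $0$. At a critical zero, take Morse coordinates $y$, so that $P$ is the square of a quadratic form, and depth $1$. Thus $U$ is conical. ∎

For general singular constraints, knowing $\pi_0$ is not enough. Apply Theorem 2 with $S=[0,1]$, $\rho_1=(1+s)/3$, $\rho_2=(2-s)/3$ and no edge. Then $\pi_0$ is the uniform distribution on a segment, and $U$ has no non-global local minimum. Yet each trajectory of the limit process samples one of the densities $2\rho_1$ and $2\rho_2$, and never the uniform one.

### 3.2 Linear neural networks

Let $W=(W_1,\dots,W_h)$ with $W_i\in\mathbb R^{n_i\times n_{i-1}}$ and $h\geq 2$. Let $M\in\mathbb R^{n_h\times n_0}$ have rank at most $\min_in_i$ and singular values $\sigma_j$. With Frobenius norms, set
$$U(W)=|W_h\cdots W_1-M|^2,\qquad\mathsf D=\{|W|\le R\},\qquad R^2>h\sum_j\sigma_j^{2/h}.$$
A Gaussian $\Psi$ corresponds to weight decay.

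**Proposition 6.** *For all depths and widths, H1 and H2 hold, so every limit point of $X^\varepsilon$ is Markov and satisfies (3) with $\mathcal L_0$. If $h=2$, then $U$ is conical and $X^\varepsilon$ converges in law to $X^0$.*

The proof is in Section 4.6.

## 4 Proofs

### 4.1 Preliminary results

We use the following published results.

**(R) Resolution** [2, Theorem 1.10]. Consider finitely many non-zero analytic functions near a compact convex set. There is a proper analytic map $g$ from a $d$-dimensional manifold onto a neighbourhood of this set, which is an isomorphism outside a nowhere dense analytic set. Near each point there are coordinates in which $\det Dg$ and the pullbacks of the functions are monomials times non-vanishing analytic functions.

**(S) Subanalytic geometry** [6, 9]. The structures $\mathbb R_{\rm an}$ and $\mathbb R_{\rm an,exp}$ admit analytic cylindrical cell decompositions. A parametric integral of a non-negative globally subanalytic function is definable in $\mathbb R_{\rm an,exp}$ on the set where it is finite.

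**(P) Poincaré inequality** [3]. A log-concave probability measure $\mu$ satisfies
$$\mathrm{Var}_\mu(f)\le C\int|x-x_0|^2d\mu\int|\nabla f|^2d\mu$$
for every $x_0$. In particular, the Poincaré constant of a convex set is at most $C\,\mathrm{diam}^2$.

**(LZ) Lyons–Zheng decomposition** [10, Section 5.7]. For $T>0$ there are Brownian motions $B,\bar B$ such that the stationary process satisfies $X^\varepsilon_t-X^\varepsilon_0=(B_t+\bar B_{T-t}-\bar B_T)/\sqrt2$ for $t\le T$. In particular, the laws of $X^\varepsilon$ are tight.

The first lemma is a classical computation, see [1, 20].

**Lemma 7.** *Let $\lambda>0$, $m\ge1$, $\alpha\in(0,\infty)^m$, $\alpha'\in[0,\infty)^{m'}$ and $\gamma\in(0,\infty)^{m'}$. Let $\delta=\delta(\varepsilon)\in[L^{-2},1]$. On $(0,\delta)^m\times(0,1)^{m'}$, consider the measure*
$$\varepsilon^{-\lambda}L^{1-m}\exp[-y^\alpha w^{\alpha'}/\varepsilon]\;y^{\lambda\alpha-1}w^{\lambda\alpha'+\gamma-1}\,dy\,dw .$$
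*Its image under $(y,w)\mapsto(w,a)$, where $a=y^\alpha w^{\alpha'}/\varepsilon$, converges in total variation to $c\,w^{\gamma-1}dw\otimes a^{\lambda-1}e^{-a}da$. The constant $c>0$ does not depend on $\delta$.*

*Proof.* The image of $y^{\lambda\alpha-1}dy$ under $y\mapsto t=y^\alpha$ is $c\,t^{\lambda-1}\log^{m-1}(\delta^{|\alpha|}/t)\,dt$ on $(0,\delta^{|\alpha|})$, where $|\alpha|=\sum_j\alpha_j$ and $1/c=(m-1)!\prod_j\alpha_j$. Substitute $t=\varepsilon a/w^{\alpha'}$. The logarithm divided by $L$ tends to $1$ and is at most $1+|\log a|$. Dominated convergence concludes. ∎

Comparing $\delta=1$ with $\delta=L^{-2}$ shows that the mass concentrates on $\{\max_jy_j<L^{-2}\}$. If there is no $y$ variable, the unnormalized mass is $o(\varepsilon^\lambda)$, again by dominated convergence.

We next set up a convergence criterion. Fix $\varepsilon_n\to0$ and write $\pi_n,\mathcal E_n,P^n_t$ for the corresponding objects. Suppose that, for some label map $\iota$, the image of $\pi_n$ under $x\mapsto(x,\iota(x))$ converges to a measure $\hat\pi$. By Skorokhod's theorem there are random variables $\xi_n\sim\pi_n$ and $\xi\sim\hat\pi$ on $[0,1]$ such that $(\xi_n,\iota(\xi_n))\to\xi$ almost surely.

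Composition with these variables embeds $L^2(\pi_n)$ and $L^2(\hat\pi)$ in $\mathbb H=L^2(0,1)$. Convergence of functions is understood in $\mathbb H$. In particular, $\phi(\cdot,\iota(\cdot))\to\phi$ for continuous $\phi$. We extend $\mathcal E_n$ to $\mathbb H$ by $+\infty$. A sequence $(u_n)$ is *admissible* if $\|u_n\|_\infty+\mathcal E_n(u_n)$ is bounded.

**Lemma 8.** *Assume that every admissible sequence, indexed by any subsequence, has a further subsequence converging to an element of $L^2(\hat\pi)$. Then a subsequence of $(\mathcal E_n)$ $\Gamma$-converges in $\mathbb H$. Along any such subsequence:*

*(i) The limit is a closed form $(\hat{\mathcal E},\mathcal F)$ with $\mathcal F\subset L^2(\hat\pi)$. Bounded elements are dense in $\mathcal F$. Each bounded $u\in\mathcal F$ has a recovery sequence, meaning an admissible sequence $u_n\to u$ with $\mathcal E_n(u_n)\to\hat{\mathcal E}(u)$.*

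*(ii) If $(u_n)$ is a recovery sequence for $u$, and $v_n\to v$ is admissible, then $\mathcal E_n(u_n,v_n)\to\hat{\mathcal E}(u,v)$.*

*(iii) If $f_n\in L^2(\pi_n)$ are uniformly bounded and $f_n\to f$, then $P^n_tf_n\to\hat P_tf$ for $t>0$. The finite-dimensional distributions converge as in Theorem 1(b).*

*Proof.* The subsequence exists, and the limit is a lower semicontinuous quadratic form, by [7, Theorems 8.5 and 11.10]. Truncation is continuous in $\mathbb H$ and decreases $\mathcal E_n$, which gives (i). For (ii), expand $\hat{\mathcal E}(u+tv)\le\liminf\mathcal E_n(u_n+tv_n)$ and let $t\to0^\pm$.

For (iii), the resolvent $R_nf_n$ minimizes $\mathcal E_n(u)+\|u\|^2-2\langle f_n,u\rangle$. This sequence is admissible, hence precompact, so it converges to the minimizer $\hat Rf$ of the limit functional. By iteration, $R_n^jf_n\to\hat R^jf$ for all $j$. Now $P^n_t=\psi_t(R_n)$ and $\hat P_t=\psi_t(\hat R)$, where $\psi_t(x)=e^{-t(1-x)/x}$ extends continuously to $[0,1]$. Polynomial approximation gives $P^n_tf_n\to\hat P_tf$.

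It follows that $\hat P_t$ preserves positivity and constants. The finite-dimensional distributions converge by induction on the number of times. ∎

### 4.2 Proof of Theorem 1

#### 4.2.1 Construction of the sheets

Apply (R) to $U$ and to the polynomials defining $\mathsf D$. Cover $g^{-1}(\mathsf D)$ by open coordinate cubes $Q_1,\dots,Q_r$, centred at the origins of their charts and of radius at most $1$. We take charts that extend beyond the closed cubes. In each cube, $g^{-1}(\mathsf D)$ is a union of orthants up to a null set, and we consider only these orthants.

We absorb a unit into one coordinate and change signs. Then, in each orthant, either $U\circ g$ is bounded away from zero, or $U\circ g=x^\alpha$ and $|\det Dg|=b(x)x^h$ with $b$ analytic and positive.

Let $\lambda$ be the smallest of all the ratios $(h_j+1)/\alpha_j$. Let $m$ be the largest number of coordinates that attain it in one orthant, and call such orthants *leading*. In a leading orthant, write $x=(y,w)$, where $y$ collects these $m$ coordinates. This is the situation of Lemma 7, with $\gamma$ rational. Hence
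$$\int_{\mathsf D}\Psi e^{-U/\varepsilon}dx\sim c\,\varepsilon^\lambda L^{m-1}, \tag{4}$$
and the other orthants are negligible. In a leading orthant, the lift of $\pi_\varepsilon$ converges to $\delta_0(dy)\,\nu(w)\,dw$, where
$$\nu(w)=c\,\Psi(g_0(w))\,b(0,w)\,w^{\gamma-1},\qquad g_0(w)=g(0,w)\in\mathsf Z .$$

Shrink all the cubes by a common factor close to $1$, chosen outside a countable set. Their boundaries are then null for these limit measures. We may therefore replace the cubes by the disjoint open sets $Q_j'=Q_j\setminus\bigcup_{l<j}\overline{Q_l}$.

For each leading orthant of $Q_j$, consider the graph $\{(g_0(w),w):(0,w)\in Q'_j,\ w>0\}\subset\mathbb R^d\times\mathbb R^{d-m}$. By (S) there is one analytic cylindrical decomposition compatible with all these graphs. We keep the cells of dimension $d-m$ in each graph and number them by $i\le N$, with different numbers for different orthants.

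Cell $i$ is the graph of $g_0$ over an open set $C_i\subset\mathbb R^{d-m}$. Its projection $S_i=g_0(C_i)$ is an analytic cell, and any two such projections are equal or disjoint. The cylindrical structure gives an analytic diffeomorphism
$$C_i\simeq S_i\times(0,1)^{d_i}\quad\text{under which }g_0\text{ is the first projection.} \tag{5}$$

Thus the image of $\nu|_{C_i}$ under $g_0$ has a positive integrable density $\rho_i$ on $S_i$. By (S), $\rho_i/\Psi$ is analytic outside a closed null subset of $S_i$. For each manifold, we remove these subsets from all the sheets lying over it, and we remove their preimages from the sets $C_i$.

Set $\iota(g(y,w))=i$ when $w\in C_i$ and $(y,w)$ lies in the corresponding orthant of $Q_j'$. The remaining points have vanishing mass and receive any label. Together with Lemma 7 and (LZ), this proves (a).

#### 4.2.2 Compactness

**Lemma 9.** *Every admissible sequence has a subsequence converging to some $u\in L^2(\hat\pi)\cap H^1_{\rm loc}(\hat S)$. Let $Y$ be a weak limit point of $\nabla u_n$ in $\mathbb H^d$ along this subsequence. Then, for every $V\in L^2(\hat\pi,\mathbb R^d)$ tangent to the sheets,*
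$$\langle Y,V\rangle_{\mathbb H^d}=\int\langle\nabla_Su,V\rangle\,d\hat\pi . \tag{6}$$
*In particular $\mathcal G(u)\le\liminf\mathcal E_n(u_n)$.*

*Proof.* Fix $i$. Above $C_i$, replace $y_1$ by $y_1w^{\alpha'/\alpha_1}$, so that $U\circ g=y^\alpha$. Let $\mu_n$ be the probability measure on $(0,L^{-2})^m$ proportional to $y^{\lambda\alpha-1}e^{-y^\alpha/\varepsilon_n}dy$.

Let $B\subset C_i$ be compact. For large $n$, the patch $(0,L^{-2})^m\times B$ has label $i$. On it, the lift of $\pi_n$ equals $(1+o(1))\,\mu_n(dy)\,\nu(w)dw$, uniformly. As the sets $B$ exhaust the $C_i$, these patches carry all the mass in the limit.

In the variables $\tau_j=-\log y_j$, the density of $\mu_n$ is proportional to
$$\exp\big[-\lambda\langle\alpha,\tau\rangle-e^{-\langle\alpha,\tau\rangle}/\varepsilon_n\big]$$
on a translated orthant. It is log-concave, and its second moment is $O(L^2)$. Since $|\nabla_\tau f|\le L^{-2}|\nabla_yf|$, (P) gives
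$$\mathrm{Var}_{\mu_n}(f)\le CL^{-2}\int|\nabla_yf|^2d\mu_n . \tag{7}$$

Put $v_n(w)=\int u_n(g(y,w))\,\mu_n(dy)$. The map $g$ is Lipschitz on each patch. So $(v_n)$ is bounded in $H^1_{\rm loc}(C_i)$, and by (7), $u_n\circ g-v_n\to0$ in mean square on each patch. Along a subsequence, $v_n\to v$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$.

Let $\zeta$ be a continuous vector field with compact support in $C_i$. Since $D_wg\to Dg_0$ uniformly on the patch,
$$\int_{C_i}\langle\nabla v,\zeta\rangle\,\nu\,dw=\lim_n\int_{\rm patch}\langle\nabla u_n,Dg_0(w)\zeta(w)\rangle\,d\pi_n . \tag{8}$$
Take $\zeta\in\ker Dg_0$. The fibres in (5) are connected, so $v=u_i\circ g_0$ for some $u_i\in H^1_{\rm loc}(S_i)$.

Set $u=(u_i)_i$. Exhausting by patches and using boundedness, we get
$$\|u_n-\phi(\cdot,\iota(\cdot))\|_{L^2(\pi_n)}\to\|u-\phi\|_{L^2(\hat\pi)}$$
for every continuous $\phi$. Hence $u_n\to u$.

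Finally, let $V$ be a continuous tangent field with compact support in sheet $i$, extended continuously to $\mathsf D\times\{i\}$. By (5) it lifts to a field $\tilde V$ with $Dg_0\tilde V=V\circ g_0$. Apply (8) to $\zeta=\chi\tilde V$, with cut-offs $\chi\uparrow1$. By Cauchy–Schwarz, the error due to $\chi$ is asymptotically at most $C(\int(1-\chi)^2\nu)^{1/2}$. This proves (6) for such $V$. These fields are dense, so $\mathcal G(u)\le\|Y\|^2$ and (6) holds in general. ∎

Lemmas 8 and 9 prove (b). They also give $\mathcal F\subset H^1_{\rm loc}(\hat S)$ and $\mathcal K:=\hat{\mathcal E}-\mathcal G\ge0$, by truncation for unbounded elements.

#### 4.2.3 Structure of the limit form

Let $u,v\in\mathcal F$ be bounded, with recovery sequences $u_n,v_n$. We may assume that $\nabla u_n\rightharpoonup Y_u$ and $\nabla v_n\rightharpoonup Y_v$. For $\varphi\in C^1(\mathsf D)$ the sequence $\varphi u_n$ is admissible, so $\varphi u\in\mathcal F$. By Lemma 8(ii),
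$$\hat{\mathcal E}(\varphi u,v)-\hat{\mathcal E}(u,\varphi v)=\langle Y_v,u\nabla\varphi\rangle-\langle Y_u,v\nabla\varphi\rangle . \tag{9}$$

We show that the normal part of $\nabla\varphi$ does not contribute. As in [4], every normal field $V\in L^2(\pi_0,\mathbb R^d)$ is a limit of gradients $\nabla\varphi_j$, with $\varphi_j$ smooth and $\|\varphi_j\|_\infty\to0$. Indeed, the fields with this property form a closed subspace. Write a sheet locally as $S=\{f=0\}$ with $f$ a submersion, and let $\chi$ be a cut-off. The functions $\chi f_le^{-j|f|^2}$ show that the subspace contains $\mathbf 1_S\chi\nabla f_l$. These fields span a dense set of normal fields.

The sequence $\varphi_jv$ is bounded in $\mathcal F$ and tends to $0$ in $L^2$, so it tends to $0$ weakly in $\mathcal F$. By Lemma 8(ii),
$$\hat{\mathcal E}(u,\varphi_jv)=\langle Y_u,v\nabla\varphi_j\rangle+O(\|\varphi_j\|_\infty).$$
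Hence $\langle Y_u,vV\rangle=0$, and likewise $\langle Y_v,uV\rangle=0$.

By (6), the right-hand side of (9) therefore equals $\mathcal G(\varphi u,v)-\mathcal G(u,\varphi v)$. This is the first identity in (2). The second is the case $u=1$, and (c) is proved.

For $\varphi$ as in (d), integration by parts gives $\hat{\mathcal E}(\varphi,v)=\mathcal G(\varphi,v)=-\langle\mathcal L\varphi,v\rangle$ for all $v\in\mathcal F$. Thus $\varphi=\hat R(\varphi-\mathcal L\varphi)$. Now (3) follows from the identity $\int_0^t\psi_r(x)(x-1)\,dr=x(\psi_t(x)-1)$ on $[0,1]$. ∎

### 4.3 Proof of Theorem 2

#### 4.3.1 The potential

Put $\kappa=2N$ and $a=\kappa-3$. Choose points $p_1,\dots,p_N\in\mathbb R^3$ such that any four or fewer are affinely independent. For $e=\{i,j\}\in\mathsf E$, let $\Lambda_e$ be the line through $p_i$ and $p_j$. These lines are pairwise non-parallel and meet only at the points $p_i$. Define the polynomials
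$$W_0(z)=\prod_{e\in\mathsf E}\mathrm{dist}(z,\Lambda_e)^2\prod_{i}|z-p_i|^{2(N-\deg i)},\qquad W_e=\frac{W_0}{\mathrm{dist}(\cdot,\Lambda_e)^2}.$$
The points will give the lobes, and the lines will give the channels.

The leading homogeneous part $H_i$ of $W_0$ at $p_i$ has degree $\kappa$. On the unit sphere it has finitely many zeros, all quadratic. Since $\kappa>3$, the integral $J_i=\int_{\mathbb R^3}e^{-H_i}$ is finite.

Fix $\gamma\in(3/\kappa,1)$. Summing over dyadic shells shows that the integral of $W_0^{-\gamma}$ over $\{\min_i|z-p_i|\ge r\}$ is at most $Cr^{3-\gamma\kappa}$. Since $e^{-x}\le x^{-\gamma}$, for all $\theta,R>0$,
$$\int_{\min_i|z-p_i|\ge R\theta^{1/\kappa}}e^{-W_0/\theta}\,dz\le C\,\theta^{3/\kappa}R^{3-\gamma\kappa}. \tag{10}$$

We next construct a function $G_0(s,z)\ge c>0$, polynomial in $z$, such that
$$J_i\,G_0(s,p_i)^{-3/\kappa}=\rho_i(s),\qquad\int_{[p_i,p_j]}G_0(s,\cdot)\,W_e\,d\mathcal H^1=\frac1{c_e(s)} . \tag{11}$$
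These conditions prescribe the values of $N+|\mathsf E|$ linear functionals $T_l$ of $G_0(s,\cdot)$. The vector of prescribed values stays in a compact subset of the open positive orthant.

By bump functions and the Weierstrass theorem, there are polynomials $G_l=f_l^2+\eta^2$, with $\eta>0$, for which the matrix $(T_{l'}G_l)$ is as close to the identity as we wish. The solution of the form $G_0=\sum_l a_l(s)G_l(z)$ then has positive analytic coefficients.

Let $2M$ be the degree of $G_0W_0$ in $z$. Put $q=4aM$ and $2K=q+4\kappa$. Define the finite constants
$$A_1=\int_{\mathbb R^q}|b|^{6a-3q/\kappa}e^{-|b|^{2K}}db,\qquad A_2=\pi\int_{\mathbb R^q}|b|^{2a-q}e^{-|b|^{2K}}db .$$
Choose $\beta>0$ such that $A:=A_1\beta^{-3/\kappa}=A_2/\beta$, and let $G=\beta G_0$. For $(s,w,y)\in S\times\mathbb R^q\times\mathbb R^3$, define
$$U=|w|^{2K}+|y|^{2K}+|w|^{q}\,(GW_0)\big(s,\,y/|w|^{2a}\big).$$

The last term is a homogeneous polynomial of degree $2M$ in $(|w|^{2a},y)$, and it is a sum of squares. So $U=|F|^2$ with $F$ analytic, and $\mathsf Z=S\times\{0\}$. Euler's identity gives
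$$\langle(0,w,2ay),\nabla U\rangle\ge qU, \tag{12}$$
so there is no other critical point.

#### 4.3.2 Scaling and compactness

Write
$$\varepsilon=\delta^{2K},\qquad\theta=\delta^{4\kappa},\qquad w=\delta b,\qquad y=|w|^{2a}z .$$
Then $dw\,dy=\delta^{q+6a}|b|^{6a}\,db\,dz$ and
$$U/\varepsilon=|b|^{2K}+|b|^qGW_0/\theta+o(1).$$
The last term is non-negative and tends to $0$ locally uniformly in $(b,z)$. Let $\iota$ be the index of the point $p_i$ nearest to $z$. Near $p_i$, write $z=p_i+\delta^4\zeta$.

By (10), (11) and dominated convergence, $\int_{\mathsf D}e^{-U/\varepsilon}\sim A\,\delta^{q+6a+12}$. Moreover, in the variables $(s,b,\zeta)$, the part of $\pi_\varepsilon$ with label $i$ has a density that converges, in $L^1$ and locally uniformly, to
$$A^{-1}|b|^{6a}\exp\big[-|b|^{2K}-|b|^qG(s,p_i)H_i(\zeta)\big].$$
The $s$-marginal of this density is $\rho_i$. So the labelled measures converge to $\hat\pi=\sum_i\rho_i\,ds\otimes\delta_i$.

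Let $(u_n)$ be admissible, and let $u_n^i$ be $u_n$ written in the variables $(s,b,\zeta)$. We have $\nabla_su^i_n=\nabla_su_n$. On compact subsets of $\{b\ne0\}$ we also have $|\nabla_{b,\zeta}u_n^i|\le C\delta|\nabla u_n|$. The set $\{b\neq0\}$ is connected. So, along a subsequence, $u^i_n$ converges weakly in $H^1_{\rm loc}$ to a function $u_i$ of $s$ alone. Thus Lemma 8 applies, and
$$\liminf\int|\nabla_su_n|^2d\pi_n\ge\sum_i\int_S|\nabla u_i|^2\rho_i\,ds . \tag{13}$$

Since $4a+12=4\kappa$, the energy in the $y$ variables is
$$\int|\nabla_yu|^2d\pi_\varepsilon=\frac{1+o(1)}{A\theta}\int|b|^{2a}\,|\nabla_zu|^2\,e^{-U/\varepsilon}\,ds\,db\,dz . \tag{14}$$

#### 4.3.3 Lower bound in the channels

Fix $e=\{i,j\}$, and restrict $b$ to a compact subset of $\mathbb R^q\setminus\{0\}$. Use orthonormal coordinates $z=(x,z')\in\mathbb R\times\mathbb R^2$ in which $p_i=0$ and $p_j=(l,0)$. Put
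$$r(x)=\min(x,l-x),\qquad h(x)=|b|^q\,(GW_e)(s,x,0).$$
Then $h\asymp r^{\kappa-2}$, and $|\nabla_z\log(GW_e)|\le C/r$ where $|z'|\le cr$.

Fix $R,\eta>0$. For $|\xi|\le R$, consider the curves
$$\gamma_\xi(x)=\big(x,\sqrt{\theta/h(x)}\;\xi\big),\qquad r(x)\ge R'\delta^4 .$$
Along them, both $|z'|/r$ and $|dz'/dx|$ are at most $CR\,(R')^{-\kappa/2}$. For $R'$ large and $\varepsilon$ small, it follows that
$$|\gamma_\xi'|^2\le1+\eta,\qquad U/\varepsilon\le|b|^{2K}+|\xi|^2+\eta,$$
and that the tubes of different edges are disjoint. In the tube, $dz=(\theta/h)\,dx\,d\xi$. By Cauchy–Schwarz and (11),
$$(1+\eta)\int|\nabla_zu_n(\gamma_\xi(x))|^2\frac{dx}{h(x)}\ \ge\ \frac{|u_n(\text{end})-u_n(\text{start})|^2}{\int_0^lh},\qquad\int_0^lh=\frac{\beta|b|^q}{c_e(s)} .$$

In the variable $\zeta$ at $p_i$, the starting point is $(R',c_n\xi)$ with $c_n=c_n(s,b)\asymp1$. The trace operator on the hyperplane $\{\zeta_1=R'\}$ is locally compact from $H^1$ to $L^2$. So $u_n(\text{start})\to u_i(s)$ in $L^2(ds\,db\,d\xi)$. In the same way, $u_n(\text{end})\to u_j(s)$.

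Insert these bounds in (14). Let $n\to\infty$, then $\eta\to0$ and $R\to\infty$, and exhaust the range of $b$. Since $A_2=A\beta$, we obtain
$$\liminf\int|\nabla_yu_n|^2d\pi_n\ge\sum_{e=\{i,j\}}\int_S(u_i-u_j)^2c_e\,ds .$$
Together with (13), this gives $\hat{\mathcal E}\ge\mathcal E^\star$.

#### 4.3.4 Upper bound and conclusion

Let $u_1,\dots,u_N$ be smooth. For each edge $e=\{i,j\}$, choose a smooth compactly supported function $f_e$ on $S\times\Lambda_e$, equal to $u_i(s)$ near $p_i$ and to $u_j(s)$ near $p_j$. There is a smooth function $f(s,z)$, compactly supported in $z$, that equals $u_i(s)$ near each $p_i$ and equals $f_e$ composed with the orthogonal projection near each $\Lambda_e$.

Set $\tilde u=f(s,y/|w|^{2a})$. It is bounded, and smooth outside the subspace $\{w=0\}$, whose codimension is at least $2$. The bounds below therefore show that $\tilde u\in H^1(\mathsf D)$. By Section 4.3.2, $\tilde u\to(u_i)_i$, and its energy in $s$ tends to the right-hand side of (13).

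The support of $\nabla_zf$ is compact and avoids the points $p_i$. The integral of $\exp[-|b|^qGW_0/\theta]$ over it is thus at most $C\theta|b|^{-q}$. Laplace's method across the lines and dominated convergence in (14) give
$$\int|\nabla_y\tilde u|^2d\pi_\varepsilon\to\sum_e\int_S\int_{\Lambda_e}\frac{|\partial_xf_e|^2}{G_0W_e}\,dx\,ds . \tag{15}$$
The energy in $w$ tends to $0$, because $|\nabla_w\tilde u|\le C|w|^{2a-1}|\nabla_y\tilde u|$.

We now optimize over $f_e$. On $[p_i,p_j]$, let $\partial_xf_e$ approximate a multiple of $G_0W_e$. On the two outer half-lines, let $f_e$ decay slowly to zero, at an arbitrarily small cost. By (11), the infimum of (15) is $\sum_e\int_S(u_i-u_j)^2c_e$. By density and lower semicontinuity, $\hat{\mathcal E}\le\mathcal E^\star$. So every subsequential limit equals $\mathcal E^\star$, and Lemma 8 and (LZ) give convergence in law.

Finally, suppose that $X$ is Markov. Let $\Pi$ be conditional expectation given the position. Then
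$$\|\hat P_t\varphi\|^2=\langle\varphi,\hat P_{2t}\varphi\rangle=\|\Pi\hat P_t\varphi\|^2,$$
so $\hat P_t\varphi$ does not depend on the label. Differentiate at $t=0$, for smooth $\varphi$ supported in the interior of $S$. This shows that $\nabla\log\rho_i$ does not depend on $i$. ∎

### 4.4 Proof of Theorem 3

This is the potential of Section 4.3 with $N=2$, $\mathsf E=\emptyset$, $p_\pm=\pm e_1$, $\kappa=4$, $a=1$, $q=20$ and $\varepsilon=\delta^{36}$. Since there is no edge, the normalization of $G$ does not matter. The sheet densities are proportional to $G(s,p_\pm)^{-3/4}$, that is, to $\rho_\pm$. In particular, the $s$-axis is a single stratum in the sense of [14], with limit density proportional to $\rho_++\rho_-$.

We first reflect the process in $\mathsf D=[-R,R]\times[-1,1]^{23}$, where $R>|s_0|$. Norms below refer to $\pi_\varepsilon$.

**A Nash inequality.** Let $V=(0,w,2y)$. Then $\operatorname{div}V=26$, the flux of $V$ through $\partial\mathsf D$ is non-negative, and $|V|^2\le C\delta^2(1+U/\varepsilon)$. Integrating $\operatorname{div}(u^2e^{-U/\varepsilon}V)$ and using (12), we get
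$$20\int u^2\frac U\varepsilon\,d\pi_\varepsilon\le26\|u\|_2^2+\int u^2\Big(1+\frac U\varepsilon\Big)d\pi_\varepsilon+C\delta^2\mathcal E_\varepsilon(u).$$
Hence
$$\|u\|_2^2\le2\int_{U\le3\varepsilon}u^2d\pi_\varepsilon+C\delta^2\mathcal E_\varepsilon(u).$$

Put $r=|w|$ and $\varrho(r)=\min(\varepsilon^{1/10},\varepsilon^{1/4}r^{-3})$. On $\{\pm y_1\ge0\}$, the last term of $U$ is comparable to $A_\pm^2(A_\pm+r^4)^3$. So $\{U\le3\varepsilon\}$ is covered by the two tubes
$$\{r\le2\delta,\ \ y=\pm r^2e_1+\varrho(r)\xi,\ \ |\xi|\le C\},$$
and $U\le C\varepsilon$ on these tubes.

Fix $s$, $\xi$ and $w/|w|$. The curve parametrized by $r$ has bounded speed, and the volume element $\omega(r)=r^{19}\varrho(r)^3$ is increasing. For an increasing weight, Cauchy–Schwarz gives
$$\int_0^{2\delta}f^2\omega\le C\delta^2\int_0^{2\delta}(f')^2\omega+C\int_\delta^{2\delta}f^2\omega .$$

The parts $\{r\ge\delta\}$ of the tubes lie in the fixed domains $\{1\le|b|\le2,\ |\zeta|\le C\}$ of Section 4.3.2. There, $\pi_\varepsilon$ is comparable to Lebesgue measure in $(s,b,\zeta)$, and $|\nabla_{s,b,\zeta}u|\le C|\nabla u|$. The Nash inequality in dimension $24$ now yields
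$$\|u\|_2^2\le h\,\mathcal E_\varepsilon(u)+Ch^{-12}\|u\|_1^2\qquad\text{for }C\delta^2\le h\le1. \tag{16}$$

**Density bounds.** The drift is $O(1/\varepsilon)$. By Girsanov's theorem, up to time $\varepsilon^3$ the process is within $o(1)$ in total variation of the driftless one. We may therefore replace its law at that time by a Gaussian law conditioned on the ball of radius $\varepsilon$ around $(s_0,0,0)$. We restart from this law, whose density with respect to $\pi_\varepsilon$ satisfies $f_0\le\varepsilon^{-C}$.

Let $\phi(t)=\|P^\varepsilon_tf_0\|_2^2$. By (16), $\phi'\le-2(\phi-Ch^{-12})/h$. Taking $h=C\delta^2$ gives $\phi(\delta)\le C\delta^{-24}$. After time $\delta$, taking $h=C\phi^{-1/12}$ gives $\phi'\le-c\,\phi^{13/12}$ as long as $\phi\ge C$. Thus
$$\phi(t)\le Ct^{-12}\qquad\text{for }2\delta\le t\le1. \tag{17}$$

**Limit points.** By (LZ), the stationary process moves by more than $t^{1/4}$ within time $t$ with probability at most $Ce^{-c/\sqrt t}$. For our process, Cauchy–Schwarz and (17) bound the corresponding probability on $[t,2t]$ by $Ct^{-6}e^{-c/\sqrt t}$, when $2\delta\le t\le1$. On $[0,2\delta]$ it is at most $\varepsilon^{-C}e^{-c/\sqrt\delta}$. Summing over dyadic intervals gives
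$$\lim_{t\to0}\limsup_{\varepsilon\to0}\ \mathbb P\Big(\sup_{r\le t}|X^\varepsilon_r-(s_0,0,0)|>Ct^{1/4}\Big)=0. \tag{18}$$
With (17) and (LZ), this proves tightness.

For fixed $t>0$, the densities $P^\varepsilon_tf_0$ converge weakly in $\mathbb H$ along a subsequence. By Lemma 8(iii), any limit point evolves after time $t$ as the position of the process with form $\mathcal E^\star$, from some initial law. The label of this process is constant, since there is no edge.

Let $t\to0$ and use (18). The limit point is a mixture of the two reflected diffusions started at $s_0$. Their drifts are bounded, so letting $R\to\infty$ removes the reflection.

**Comparison with the candidate.** On $[0,T]$, the density of $\mathbb Q[\rho]$ with respect to $\mathbb Q[1]$ is
$$\Big(\frac{\rho(X_T)}{\rho(s_0)}\Big)^{1/2}\exp\Big[-\int_0^TV_\rho(X_t)\,dt\Big],\qquad V_\rho=\frac{(\sqrt\rho\,)''}{\sqrt\rho}.$$
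It is continuous in the path. Suppose that a mixture agrees with the candidate inside an interval. Evaluate the densities on closed paths that spend almost all their time at a point $s$ of this interval. This gives
$$e^{-TV_{\rho_++\rho_-}(s)}=p\,e^{-TV_{\rho_+}(s)}+1-p\qquad\text{for all }T>0 .$$
If $0<p<1$, this forces $V_{\rho_+}=0$ on the interval, which is false. If $p\in\{0,1\}$, the two diffusions have different drifts. ∎

### 4.5 Proof of Theorem 4

Fix a limit form $(\hat{\mathcal E},\mathcal F)$. We prove the following claim by induction on $\mathrm{dep}(z)$.

*If $u\in\mathcal F$ is bounded and $\chi$ is a smooth cut-off supported near $z$, then $\chi u$ does not depend on the label. If $U$ is conical, then $\chi u\in\mathcal F_0$.*

This claim implies the theorem. By a partition of unity and truncation, it gives $\mathcal F\subset L^2(\pi_0)$. Then $\hat P_t=\Pi\hat P_t\Pi$, where $\Pi$ is conditional expectation given the position. Since $\Pi\mathcal L\varphi=\mathcal L_0\varphi$, part (a) follows. In the conical case the claim gives $(\hat{\mathcal E},\mathcal F)=(\mathcal E_0,\mathcal F_0)$ for every subsequence, which is (b).

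#### 4.5.1 The local picture

We work in the chart of H2 at $z$. If $P=0$, then $p\ge1$, and we move $v$ into $y$. So we may assume $P\ne0$. Normalize the weights by $\min_j\omega_j=1$. Then $\beta\ge2$, because $P$ has no linear term. After a dilation, the chart contains the closed unit cube, to which we restrict.

We rename $\chi u$ as $u$. Multiplying a recovery sequence by $\chi$, we get an admissible sequence $u_n\to u$ supported in a compact part of the open cube.

Write $y=(r^{\omega_j}\theta_j)_j$ with $\theta\in\partial[-1,1]^q$. Let $\mathsf N_r$ be the part of the cube where the radial variable is less than $r$. Apply (R) to $P$ on each face of $\partial[-1,1]^q$, together with the inequalities defining that face and $\mathsf D$. This covers almost every $y$ by finitely many parametrizations $(r,\eta)\in(0,1)^q$, with $\theta$ Lipschitz in $\eta$ and
$$P\asymp r^\beta\eta^\alpha,\qquad dy\asymp r^{\sum_j\omega_j-1}\eta^h\,dr\,d\eta .$$

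With $\lambda,m$ as in (4), put
$$\lambda'=\lambda-p/2,\qquad k=\sum_j\omega_j-\lambda'\beta .$$
Since $\pi_\varepsilon$ has bounded mass, Lemma 7 shows that $k\ge0$ and $h_j+1\ge\lambda'\alpha_j$, with at most $m$ equalities in total. Only the parametrizations with exactly $m$ equalities contribute to the limit, and we call them leading. If there is none, $\pi_0$ vanishes near $z$ and the claim is trivial. Otherwise, for a finite measure $\sigma\neq0$,
$$\pi_0\asymp\begin{cases}ds\,\delta_0(dv)\,\delta_0(dy)&\text{if }k=0,\\ ds\,\delta_0(dv)\,r^{k-1}dr\,\sigma(d\theta)&\text{if }k>0.\end{cases} \tag{19}$$

**Lemma 10.** *For $r\in(0,1)$ there is a bounded, compactly supported $\bar u_r\in H^1(\mathbb R^\ell)$ with $r^k\int|\nabla\bar u_r|^2ds\le C$ and the following property. For all uniformly bounded Borel functions $c_n(s)$,*
$$\int_{\mathsf N_r}(u-\bar u_r)^2d\hat\pi\le C\limsup_n\int_{\mathsf N_r}(u_n-c_n)^2d\pi_n .$$
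*If $c_n=c$ for all $n$, the upper limit equals $\int_{\mathsf N_r}(u-c)^2d\hat\pi$. The constant $C$ does not depend on $r$.*

*Proof.* By H2(b), $c\,ds\otimes\mu_n^-\le\pi_n\le C\,ds\otimes\mu_n^+$. Here $\mu_n^\pm$ has density $\varepsilon^{-\lambda}L^{1-m}\exp[-C_\pm(|v|^2+P)/\varepsilon]$ in $(v,y)$, for suitable $C_\pm>0$. For large $n$, both measures give a mass comparable to $r^k$ to the sections of $\mathsf N_r$.

Let $\bar u_{n,r}(s)$ be the $\mu_n^-$-average of $u_n(s,\cdot)$ over the section. By Jensen's inequality,
$$r^k\int|\nabla\bar u_{n,r}|^2ds\le C\,\mathcal E_n(u_n),\qquad r^k\int(\bar u_{n,r}-c_n)^2ds\le C\int_{\mathsf N_r}(u_n-c_n)^2d\pi_n .$$
Let $\bar u_r$ be a limit point of $\bar u_{n,r}$ in $L^2(ds)$. The $s$-marginals of $\pi_n|_{\mathsf N_r}$ have densities at most $Cr^k$. So convergence of functions of $s$ in $L^2(ds)$ implies their convergence in $\mathbb H$ on $\mathsf N_r$, by approximation with continuous functions. The triangle inequality concludes. ∎

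#### 4.5.2 Connecting the lobes through the core

The *core* of size $R$ is the convex set
$$\mathsf D\cap\{|v|\le R\sqrt\varepsilon,\ r\le R\varepsilon^{1/\beta}\}$$
in the variables $(v,y)$. Let $c_n(s)$ be the Lebesgue average of $u_n(s,\cdot)$ over the core of size $1$.

**Lemma 11.** *If $k<2$, then $\limsup_n\int_{\mathsf N_r}(u_n-c_n)^2d\pi_n=o(r^k)$ as $r\to0$. If $k=0$, this upper limit is zero for every $r$.*

*Proof.* Fix a leading parametrization. Let $J$ be the set of indices $j$ with $h_j+1=\lambda'\alpha_j$. It has $m-1$ elements if $k=0$, and $m$ elements if $k>0$. Let $w$ collect the other coordinates of $\eta$. Put
$$\tau_0=-\log r,\qquad\tau_j=-\log\eta_j\ \ (j\in J),\qquad\xi=v/\sqrt\varepsilon .$$
For a compact box $B$ in the open range of $w$ and for $R\ge1$, define the convex set
$$\mathsf T=\Big\{\tau\ge0,\ \ \Big|\beta\tau_0+\sum_{j\in J}\alpha_j\tau_j-L\Big|\le R,\ \ w\in B,\ \ |\xi|\le R\Big\}.$$
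By Lemma 7, the part of $\mathsf N_r$ in this parametrization but outside $\mathsf T$ has limiting mass at most $\epsilon_1r^k$. Here $\epsilon_1$ can be made arbitrarily small by the choice of $B$ and then $R$. So it suffices to work on $\mathsf T$, and constants may now depend on $B$ and $R$.

On $\mathsf T$, the density of $\pi_n$ is comparable to $L^{1-m}e^{-k\tau_0}$. Let $\nabla'$ be the gradient in $(\tau,w,\xi)$. Then $|\nabla'u_n|\le Cr|\nabla u_n|$, because all weights are at least $1$ and $\sqrt\varepsilon\le Cr$ on $\mathsf T$. Therefore, with Lebesgue measure on $\mathsf T$,
$$\int ds\int_{\mathsf T}e^{(2-k)\tau_0}|\nabla'u_n|^2\le CL^{m-1}. \tag{20}$$

*The deep part.* Let $\mathsf T'=\mathsf T\cap\{\tau_0\ge\sqrt L\}$, a convex set of diameter $O(L)$. By (P) and (20), $u_n$ differs from its average over $\mathsf T'$ by at most $L^Ce^{-c\sqrt L}$ in $L^2(ds\times\mathsf T')$.

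A core of fixed size has diameter $O(\varepsilon^{1/\beta})$. On it, $\pi_n$ is comparable to $\varepsilon^{k/\beta}L^{1-m}$ times normalized Lebesgue measure. By (P), the mean square of $u_n-c_n$ over the core, integrated in $s$, is at most $C\varepsilon^{(2-k)/\beta}L^{m-1}$.

The subset $\{\tau_j\le1\text{ for all }j\in J\}$ of $\mathsf T'$ has volume comparable to $1$ and lies in a core of fixed size. On this subset, the Lebesgue measure of $\mathsf T$ is comparable to the normalized measure of the core. Comparing the two averages there, we obtain
$$\int ds\int_{\mathsf T'}(u_n-c_n)^2\le L^Ce^{-c\sqrt L}\to0 . \tag{21}$$

*The case $k=0$.* If $m=1$, then $\mathsf T'=\mathsf T$ for large $n$. If $m\ge2$, the slices of $\mathsf T$ at fixed $\tau_0$ have volume $O(L^{m-2})$, so $\mathsf T\setminus\mathsf T'$ has mass $O(L^{-1/2})$. In both cases (21) concludes.

*The case $0<k<2$.* Say $1\in J$, and let $e=\partial_{\tau_0}-(\beta/\alpha_1)\partial_{\tau_1}$. We discard the points with $\tau_1<(\beta/\alpha_1)\sqrt L$. Their mass is $O(L^{-1/2})$ if $m\ge2$, and $O(e^{-cL})$ if $m=1$.

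From every other point, the segment $\tau+te$, $0\le t\le\sqrt L$, stays in $\mathsf T$ and ends in $\mathsf T'$. By Cauchy–Schwarz,
$$|u_n(\tau)-u_n(\tau+\sqrt Le)|^2\le\frac{e^{-(2-k)\tau_0}}{2-k}\int_0^{\sqrt L}e^{(2-k)(\tau_0+t)}|\partial_eu_n(\tau+te)|^2dt .$$
Integrate over $s$ and over a slice at fixed $\tau_0$. By (20), the result is at most $CL^{m-1}e^{-(2-k)\tau_0}$. Multiply by $L^{1-m}e^{-k\tau_0}$ and integrate over $\tau_0>-\log r$. Using (21) for the endpoints, we find that $\mathsf T$ contributes at most $Cr^2=o(r^k)$. ∎

#### 4.5.3 The induction step

If $k=0$, Lemmas 10 and 11 and (19) give $u=\bar u_r(s)$ almost everywhere. This function does not depend on the label. Mollifying in $s$ shows that it belongs to $\mathcal F_0$.

If $k>0$, the set $\{y=0\}$ is $\pi_0$-null. By H2(c) and the induction hypothesis, $u$ does not depend on the label. This proves the first part of the claim.

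Now let $U$ be conical, so that all weights equal $1$, and let $k>0$. Let $\chi_r$ be a smooth function of $y/r$, supported in $\{\max_j|y_j|<r\}$ and equal to $1$ near $y=0$. By induction, $(1-\chi_r)u\in\mathcal F_0$. We show that
$$\int_{\mathsf N_r}(u-\bar u_r)^2d\pi_0\le Cr^2. \tag{22}$$

For $k\ge2$, this follows from boundedness and (19). Let $k<2$. Away from $y=0$, $u$ is a limit of $C^1$ functions $\varphi_j$ with $\nabla_S\varphi_j\to\nabla_Su$. By the approximation of normal fields in Section 4.2.3, we may assume that the full gradients $\nabla\varphi_j$ converge to $\nabla_Su$. By (19) and Fubini's theorem, $u$ is then locally absolutely continuous on almost every ray, with $|\partial_ru|\le C|\nabla_Su|$.

Since $\int_0^rt^{1-k}dt=r^{2-k}/(2-k)$, Cauchy–Schwarz shows that the radial limit $u_0(s,\theta)$ at $r=0$ exists, and that
$$\int_{\mathsf N_r}(u-u_0)^2d\pi_0\le Cr^2\,\mathcal G(u).$$
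Combine this bound with Lemmas 10 and 11, and divide by $r^k$. We get $\int(u_0-\bar u_r)^2\,ds\,d\sigma\to0$. So $u_0$ is a function of $s$ alone. Lemma 10 with $c_n=u_0$ now gives (22).

The function $u^r=(1-\chi_r)u+\chi_r\bar u_r$ belongs to $\mathcal F_0$; for the second term, mollify in $s$ and cut off in $v$. By Lemma 10 and (22),
$$\mathcal E_0(u^r)\le C\,\mathcal G(u)+Cr^k\int|\nabla\bar u_r|^2ds+Cr^{-2}\int_{\mathsf N_r}(u-\bar u_r)^2d\pi_0\le C .$$
Since $u^r\to u$ in $L^2(\pi_0)$, we conclude that $u\in\mathcal F_0$. ∎

### 4.6 Proof of Proposition 6

As in [18], we view $W$ as a representation of the quiver $0\to1\to\dots\to h$. The group $\prod_{i=0}^hGL(n_i)$ acts by $W_i\mapsto g_iW_ig_{i-1}^{-1}$. Let $\mathrm{dep}(W)$ be the codimension of the orbit of $W$, increased by $1$ if $W\in\partial\mathsf D$.

**A transversal slice.** Fix $W^\star\in\mathsf Z$. In suitable bases it is a direct sum of interval representations $[i,j]$, which have one basis vector at each of the vertices $i,\dots,j$, joined by identity maps. The interval $[0,h]$ occurs $\varrho=\operatorname{rk}M$ times, and $M=\mathrm{diag}(I_\varrho,0)$ in these bases.

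The normal space to the orbit is $\mathrm{Ext}^1(W^\star,W^\star)$. Consider summands $I=[i,j]$ and $J=[i',j']$. The projective resolution $0\to[j+1,h]\to[i,h]\to I\to0$ identifies $\mathrm{Ext}^1(I,J)$ with the cokernel of $J_i\to J_{j+1}$. So this space has dimension one if
$$i<i'\le j+1\le j', \tag{23}$$
and vanishes otherwise. For each pair satisfying (23), let $y_{IJ}$ be the entry of $W_{j+1}$ that sends the last basis vector of $I$ to $J$. These entries span a complement to the tangent space of the orbit. Hence $(s,y)\mapsto\exp(s)\cdot(W^\star+y)$ is a chart, where $s$ ranges over a complement of the Lie algebra of the stabilizer.

The interval $[0,h]$ never appears in (23). So the product of the layers of $W^\star+y$ is $\mathrm{diag}(I_\varrho,F(y))$, for a polynomial map $F$.

For the other intervals, put $\phi([i,j])=i/(i+h-j)$. Let $r>0$ act on each such summand $I$ by the scalar $r^{\phi(I)}$. This action fixes $W^\star$ and multiplies $y_{IJ}$ by $r^{\phi(J)-\phi(I)}$. The exponent is positive by (23). The action multiplies $F$ by $r$, since $\phi=0$ on summands containing $0$ and $\phi=1$ on summands containing $h$. So $P=|F|^2$ is quasi-homogeneous with positive weights.

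For small $y\neq0$, the orbit of $W^\star+y$ is transversal to the slice, and it contains an immersed curve of the slice. So its codimension is smaller. This gives H2(c).

**The normal form.** Let $T$ be the product of the layers, written in blocks, and put $v=(T_{11}-I_\varrho,T_{12},T_{21})$. Then
$$|T-M|\asymp|v|+|T_{22}-T_{21}T_{11}^{-1}T_{12}| .$$
The last term is comparable to the distance from $T$ to the matrices of rank at most $\varrho$, and hence to $|F(y)|$. The map $s\mapsto v$ is a submersion, because the group acts transitively on matrices of rank $\varrho$. So $v$ can replace some of the coordinates $s$, and $U\asymp|v|^2+P(y)$.

If $h=2$, the weights are $1/2$ and $1$. A coordinate $y_{IJ}$ of weight $1$ appears only in the entry $(J,I)$ of $F$. This entry equals $y_{IJ}$ plus a quadratic form in the coordinates of weight $1/2$. We use it as a coordinate in place of $y_{IJ}$ and add it to $v$. All remaining weights are then equal.

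**The boundary.** The subgroup $g_0=g_h=I$ preserves $\mathsf Z$ and the orbits. So its orbit through $W^\star$ lies locally in $\{v=0,y=0\}$. The function $|W|^2$ is critical along this orbit only if $W_iW_i^\top=W_{i+1}^\top W_{i+1}$ for all $i$. In that case $M^\top M=(W_1^\top W_1)^h$, and $|W|^2=h\sum_j\sigma_j^{2/h}<R^2$.

Hence, at a point of $\mathsf Z\cap\partial\mathsf D$, the function $R^2-|W|^2$ can replace one of the coordinates $s$. We move it into $y$, with the same weight as another $y$ coordinate if there is one. This gives H2(a). Condition H2(c) is preserved, by the definition of the depth and because orbit codimension is upper semicontinuous.

Finally, the singular value decomposition of $M$ gives a factorization with $|W|^2=h\sum_j\sigma_j^{2/h}$. So $\mathsf Z\neq\emptyset$ and H1 holds. ∎
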